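# A short proof of the Comets–Cortines formula for the speed of a branching-selection process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Comets and Cortines found the first correction to the speed of the Brunet–Derrida $N$-particle front when the noise is in a Weibull domain of attraction. We give a short, elementary proof that uses no branching random walks and no point processes. It follows the particle of rank $\lceil N^{2/3}\rceil$ for a fixed number of steps, using a binomial tail bound and Euler's beta integral. The proof also replaces their exponential moment assumption by the weakest possible condition, a finite moment of some positive order.

## 1. Introduction

Let $\xi_{ij}(t)$, for $1\le i,j\le N$ and $t\ge1$, be independent copies of a real random variable $\xi$ with distribution function $F$. In the model of Brunet and Derrida [6], $N$ particles on the line evolve by

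$$X_j(t+1)=\max_{1\le i\le N}\{X_i(t)+\xi_{ij}(t+1)\}.$$

When $\mathbb E|\xi|<\infty$, the *speed* is the finite constant

$$v_N(\xi)=\lim_{t\to\infty}\frac1t\max_jX_j(t)=\lim_{t\to\infty}\frac1t\min_jX_j(t)\qquad\text{a.s.}\tag{1}$$

Its existence was proved in [8]; for completeness, Section 3 also contains a proof.

We assume throughout that $\xi$ is in the max-domain of attraction of the Weibull law $\Psi_\alpha$, for some $\alpha>0$. That is, $x_\xi:=\sup\{x:F(x)<1\}$ is finite and

$$\lim_{h\downarrow0}\frac{1-F(x_\xi-xh)}{1-F(x_\xi-h)}=x^\alpha\qquad(x>0).\tag{2}$$

For $N\ge2$, put

$$a_N=x_\xi-\inf\{x:F(x)\ge1-1/N\},\qquad c_\alpha=\frac{\alpha}{e}\,\Gamma(1+\alpha)^{-1/\alpha}.$$

**Theorem 1.** *If (2) holds and $\mathbb E|\xi|<\infty$, then*

$$v_N(\xi)=x_\xi-c_\alpha a_N+o(a_N)\qquad(N\to\infty).\tag{3}$$

### Previous results

Brunet and Derrida [6] solved the model for Gumbel noise. Comets, Quastel and Ramírez [8] studied perturbations of that case, and noise with an isolated atom at its maximum.

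Formula (3) is the main theorem of Comets and Cortines [7, Theorem 1.1]. Besides (2), they make two assumptions on $\Lambda(u)=\ln\mathbb Ee^{u\xi}$:

- **(H1)** $\Lambda$ is finite in a neighbourhood of $0$.
- **(H2)** For every $N$, the equation $u\Lambda'(u)-\Lambda(u)=\ln N$ has a solution $u\ge0$.

Since (H1) implies $\mathbb E|\xi|<\infty$, Theorem 1 contains their theorem.

To my knowledge, theirs is the only previous proof. Its upper bound on the speed is a first moment estimate. Its lower bound, which adapts the method of Bérard and Gouéré [4], has four stages in the arXiv version:

1. A $K$-ary branching random walk with selection is embedded in the system.
2. Its offspring law is shown to converge, with moments, to a truncated Poisson process.
3. The walk is coupled to the limiting walk, and many good descendants are found. This uses the speed theorem for branching random walks, the survival theorem of Gantert, Hu and Shi [10], and a Galton–Watson growth estimate.
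4. A second coupling and a regeneration argument with stopping times return to the system with selection.

For exponential weights, the constant $c_1=1/e$ also governs paths and cycles of small average weight in the complete graph [2, 13]. Finer results for that related model are in [1, 9].

### What is new

The main contribution is a direct proof of the lower bound on the speed (Section 2.3), which needs none of these four stages. We start $M=\lceil N^{2/3}\rceil$ particles together and count the particles that have lost at most $xa_N$ after $t$ steps, relative to speed $x_\xi$. Given the past, this count is exactly binomial. It is concentrated because $M\gg\sqrt N$, and its mean evolves almost linearly because $M\ll N$. The linear evolution is explicit, and it tells us at what cost we again have $M$ particles and can restart.

The upper bound on the speed is the first moment argument of [7], shortened by fixing the exponential tilt in advance. Neither (H1) nor (H2) is needed. Section 3 gives the optimal moment condition.

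Several ingredients are borrowed. The conditional binomial law appears in [6] and [8, Section 4]. Restarting a population from its worst member is used in [4, 7]. Choosing a block of generations with mean growth greater than one is classical for branching random walks [5]. Bérard [3] compared a different selection model with its deterministic linear evolution at well-populated sites.

The only probabilistic estimate we quote is Hoeffding's inequality [11]: if $B$ is binomial with parameters $N$ and $p$, then

$$\mathbb P(B\le Np-z)\le e^{-2z^2/N}\qquad(z\ge0).\tag{4}$$

## 2. Proof of Theorem 1

### 2.1. Normalisation

Put $W=x_\xi-\xi\ge0$, $w=W/a_N$ and $G_N(x)=\mathbb P(w\le x)$. We need three standard consequences of (2).

**Lemma 2.** *We have $a_N>0$, and as $N\to\infty$:*

- **(a)** $NG_N(x)\to x^\alpha$ *for every* $x\ge0$;
- **(b)** $N\,\mathbb Ee^{-uw}\to\Gamma(1+\alpha)u^{-\alpha}$ *for every* $u>0$;
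- **(c)** $1/a_N=O(N^{2/\alpha})$.

*Proof.* Let $G(h)=\mathbb P(W\le h)$. For $h>0$ and $\lambda>1$ we have $0<\mathbb P(W<h)\le G(h)\le\mathbb P(W<\lambda h)$. So (2) gives $G(h)\sim\mathbb P(W<h)$ and $G(xh)/G(h)\to x^\alpha$ as $h\downarrow0$.

Hence $G(h/2)\le2^{-\alpha/2}G(h)$ for small $h$. Also, for some $\beta>0$, we have $G(2h)\le2^\beta G(h)$ for all $h>0$, because $G$ has a positive lower bound away from $0$. Iterating these inequalities gives

$$G(h)=O(h^{\alpha/2}),\qquad G(xh)\le2^\beta(1+x)^\beta G(h)\quad(x,h>0).\tag{5}$$

In particular $G(0)=0$. By definition, $\mathbb P(W<a_N)\le1/N\le G(a_N)$. Thus $a_N>0$, $a_N\to0$ and $NG(a_N)\to1$, and (a) follows. The first bound in (5), at $h=a_N$, gives (c). The second justifies dominated convergence in

$$N\,\mathbb Ee^{-uw}=\int_0^\infty ue^{-ux}\,NG(xa_N)\,dx\longrightarrow\int_0^\infty ue^{-ux}x^\alpha\,dx,$$

which gives (b). ∎

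Changing the initial positions changes each $X_j(t)$ by an amount bounded in $t$, so we take $X(0)=0$. Call $\{1,\dots,N\}\times\{t\}$ *layer $t$*, and give the directed edge from $(i,t-1)$ to $(j,t)$ the cost $w_{ij}(t)=(x_\xi-\xi_{ij}(t))/a_N$. The variables $D_t(j)=(tx_\xi-X_j(t))/a_N$ satisfy $D_0=0$ and

$$D_{t+1}(j)=\min_i\{D_t(i)+w_{ij}(t+1)\}.\tag{6}$$

So $D_t(j)$ is the least cost of a path from layer $0$ to $(j,t)$. By (1),

$$\gamma_N:=\frac{x_\xi-v_N(\xi)}{a_N}=\lim_{t\to\infty}\frac1t\min_jD_t(j)\qquad\text{a.s.}$$

We must show that $\gamma_N\to c_\alpha$.

### 2.2. Proof that $\liminf\gamma_N\ge c_\alpha$

Fix $c<c_\alpha$ and put $u=\alpha/c_\alpha$, so that $\Gamma(1+\alpha)u^{-\alpha}=e^{-\alpha}=e^{-uc_\alpha}$. There are $N^{t+1}$ paths from layer $0$ to layer $t$. By the union bound and Markov's inequality,

$$\mathbb P\Big(\min_jD_t(j)\le ct\Big)\le N\big(e^{uc}\,N\,\mathbb Ee^{-uw}\big)^t.$$

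By Lemma 2(b), $e^{uc}N\,\mathbb Ee^{-uw}\to e^{u(c-c_\alpha)}<1$. So for each large $N$ the probability tends to $0$ as $t\to\infty$, and therefore $\gamma_N\ge c$.

### 2.3. Proof that $\limsup\gamma_N\le c_\alpha$

Let $M=\lceil N^{2/3}\rceil$. Let $d_t(j)$ be the least cost of a path from $\{1,\dots,M\}\times\{0\}$ to $(j,t)$. Thus $d_t$ obeys the recursion (6), with $d_0(j)=0$ for $j\le M$ and $d_0(j)=\infty$ otherwise. Define

$$n_t(x)=\#\{j:d_t(j)\le x\},\qquad T_k=\text{the $M$-th smallest of }d_k(1),\dots,d_k(N).$$

**Lemma 3 (restart).** *For every $k\ge1$, we have $\gamma_N\le\mathbb ET_k/k$.*

*Proof.* Let $Q_t$ be the $M$-th smallest of the numbers $D_t(j)$. Let $A$ consist of the $M$ vertices of layer $t$ with the smallest values of $D_t$, with ties broken by label. Then

$$D_{t+k}(j)\le Q_t+\big(\text{least cost of a path from $A$ to }(j,t+k)\big).$$

The set $A$ is independent of the edge costs after layer $t$, and these costs are i.i.d. So the $M$-th smallest of the $N$ terms in parentheses has the law of $T_k$. Hence $\mathbb EQ_{t+k}\le\mathbb EQ_t+\mathbb ET_k$. Since $Q_0=0$,

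$$\mathbb E\min_jD_{mk}(j)\le\mathbb EQ_{mk}\le m\,\mathbb ET_k.$$

Divide by $mk$, let $m\to\infty$, and apply Fatou's lemma. ∎

For $x\ge0$, put $U_0(x)=1$ and

$$U_t(x)=\frac{\Gamma(1+\alpha)^t}{\Gamma(1+\alpha t)}\,x^{\alpha t}\qquad(t\ge1).$$

Euler's beta integral gives

$$U_{t+1}(x)=\int_0^xU_t(x-y)\,d(y^\alpha).\tag{7}$$

Say that an event, depending on $N$, has *overwhelming probability* if its complement has probability $O(N^{-q})$ for every $q$. An intersection of a fixed number of such events again has overwhelming probability.

**Lemma 4 (growth).** *Fix an integer $t\ge0$ and real numbers $x\ge0$ and $b<U_t(x)$. Then $n_t(x)\ge bM$ with overwhelming probability.*

*Proof.* For $t=0$ we have $n_0(x)=M$. Assume the lemma for $t$, and let $b<U_{t+1}(x)$. We may assume $x>0$, since otherwise $b<0$.

Approximate (7) by a Riemann–Stieltjes sum. This gives points $0=y_0<\dots<y_m=x$ and real numbers $b_r<U_t(x-y_r)$, none depending on $N$, such that

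$$b':=\sum_{r=1}^mb_r\,(y_r^\alpha-y_{r-1}^\alpha)>b.$$

By the induction hypothesis, the event

$$\mathcal E=\{n_t(x-y_r)\ge b_rM\text{ for }r=1,\dots,m\}$$

has overwhelming probability.

Condition on the edge costs up to layer $t$; they determine $d_t$ and $\mathcal E$. Distinct vertices of layer $t+1$ have disjoint sets of incoming edges. So $n_{t+1}(x)$ is conditionally binomial with parameters $N$ and $p$, where

$$1-p=\prod_{i=1}^N\big(1-G_N(x-d_t(i))\big)\le\exp\Big(-\sum_{i=1}^NG_N(x-d_t(i))\Big).$$

Since $n_t$ is nonnegative and nondecreasing, on $\mathcal E$ we have

$$\sum_{i=1}^NG_N(x-d_t(i))=\int n_t(x-y)\,dG_N(y)\ \ge\ M\sum_{r=1}^mb_r\big(G_N(y_r)-G_N(y_{r-1})\big)=:s_N.$$

The number $s_N$ is deterministic, and $s_N\sim b'M/N\to0$ by Lemma 2(a). Hence $N(1-e^{-s_N})\sim b'M$. Put $\eta=(b'-b)/2$. For all large $N$, on $\mathcal E$,

$$Np\ge N(1-e^{-s_N})\ge(b+\eta)M.$$

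Now (4) gives

$$\mathbb P\big(n_{t+1}(x)<bM\big)\le\mathbb P(\mathcal E^c)+e^{-2\eta^2M^2/N}.$$

Since $M^2/N\ge N^{1/3}$, this completes the induction. ∎

**Conclusion.** Fix $c>c_\alpha$. By Stirling's formula, $\Gamma(1+\alpha k)^{1/(\alpha k)}\sim\alpha k/e$, so

$$U_k(ck)^{1/(\alpha k)}\longrightarrow c/c_\alpha>1\qquad(k\to\infty).$$

Fix $k$ with $U_k(ck)>1$. By Lemma 4 with $b=1$, the event $\{T_k\le ck\}=\{n_k(ck)\ge M\}$ has overwhelming probability.

Off this event a crude bound suffices. From any vertex of layer $k$, walk backwards, always taking the cheaper of the two edges that come from labels $1$ and $2$. Since $M\ge2$, this walk ends at an allowed starting vertex. Therefore

$$T_k\le\sum_{t=1}^k\sum_{j=1}^N\min\{w_{1j}(t),w_{2j}(t)\}.\tag{8}$$

The square of each minimum is at most $w_{1j}(t)w_{2j}(t)$, which has mean $(\mathbb EW/a_N)^2$. So $\|T_k\|_2\le kN\,\mathbb EW/a_N=O(N^{1+2/\alpha})$ by Lemma 2(c). Lemma 3 and the Cauchy–Schwarz inequality give

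$$\gamma_N\le\frac{\mathbb ET_k}{k}\le c+\frac{\|T_k\|_2}{k}\,\mathbb P(T_k>ck)^{1/2}=c+o(1).$$

As $c>c_\alpha$ was arbitrary, $\limsup\gamma_N\le c_\alpha$. Together with Section 2.2, this proves Theorem 1. ∎

## 3. Complement: the optimal moment condition

**Theorem 5.** *Assume (2).*

1. *If $\mathbb E|\xi|^\delta<\infty$ for some $\delta>0$, then for all large $N$ the limits in (1) exist and equal the same finite constant, and (3) holds.*
2. *Otherwise, $t^{-1}\max_jX_j(t)\to-\infty$ almost surely, for every $N$.*

*Proof of 1.* Fix an integer $r\ge2/\delta$. For independent copies $W_1,\dots,W_r$ of $W$,

$$\mathbb E\big[\min(W_1,\dots,W_r)^2\big]\le\mathbb E\prod_{i=1}^rW_i^{2/r}<\infty.\tag{9}$$

Section 2 used $\mathbb E|\xi|<\infty$ in only two places: to bound $\|T_k\|_2$, and for the existence of the speed. For the first, use labels $1,\dots,r$ instead of $1,2$ in (8). Once $M\ge r$, (9) again gives $\|T_k\|_2=O(N/a_N)$.

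For the second, fix $N\ge\max(r,2)$. Consider the least cost of a path from layer $s$ to $(j,t)$. Let $L_{s,t}$ and $R_{s,t}$ be its minimum and maximum over $j$. Splitting and concatenating paths shows that, for $q<s<t$,

$$L_{q,t}\ge L_{q,s}+L_{s,t},\qquad R_{q,t}\le R_{q,s}+R_{s,t}.$$

By (9), $R_{0,1}=\max_j\min_iw_{ij}(1)$ is integrable, so $0\le\mathbb EL_{0,t}\le\mathbb ER_{0,t}\le t\,\mathbb ER_{0,1}<\infty$.

Kingman's theorem [12] states that if $Y_{s,t}$ is an integrable subadditive array, stationary under an ergodic shift, and $\inf_t\mathbb EY_{0,t}/t>-\infty$, then $Y_{0,t}/t$ converges almost surely to a finite constant. It applies to $R$ and to $-L$. The limits of $R_{0,t}/t$ and $L_{0,t}/t$ agree, because

$$L_{0,t}\le R_{0,t}\le L_{0,t-1}+\max_{i,j}w_{ij}(t),$$

and the last term divided by $t$ tends to $0$ in probability. This proves (1).

*Proof of 2.* Let $Z$ be the minimum of $N^2$ independent copies of $W$. If $\mathbb EZ$ were finite, Markov's inequality would give $\mathbb P(W>x)^{N^2}\le\mathbb EZ/x$. Then $\mathbb EW^\delta<\infty$ for $0<\delta<N^{-2}$, contrary to assumption. So $\mathbb EZ=\infty$. Starting from $X(0)=0$, the quantity $tx_\xi-\max_jX_j(t)$ is at least a sum of $t$ independent copies of $Z$, one for each step. The strong law of large numbers finishes the proof. ∎
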